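\documentclass[leqno,12pt]{article}

\usepackage[margin=1.0in]{geometry}
\usepackage{amsfonts,amsmath,amsthm}
\usepackage[noend]{algpseudocode}
\def\R{\mathbb{R}}
\def\L{\mathcal{L}}
\def\F{\mathcal{F}}
\def\orig{\mathbf{0}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\rt}{root}
\DeclareMathOperator{\pos}{pos}
\newcommand{\cl}[1]{\langle #1\rangle}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\title{Order Type Isomorphism via the Flag Graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}\small
Two sets of $n$ points in $\R^d$ have the same order type if some
bijection between them preserves all orientations. Aloupis, Iacono,
Langerman, \"Ozkan and Wuhrer showed that orientation queries suffice
to find the canonical labelings and the automorphism group of an order
type in $O(n^d)$ time, even if it is degenerate or not realizable.
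We give a shorter proof, which is the same for every $d\geq 2$.
The $N$ flags of the dual arrangement form a graph of bounded degree,
in which the $h$ flags of the convex hull form a connected subgraph.
We canonize any such pair in $O(N+h^2)$ time by breadth-first search
and one lexicographic sort. Both $N$ and $h^2$ are $O(n^d)$.
\end{abstract}

\section{Introduction}

Many geometric algorithms ask only one kind of question about their
input: is a given $(d{+}1)$-tuple of points positively oriented,
negatively oriented, or contained in a hyperplane? The answers form the
\emph{order type} of the point set~\cite{GP}, a predicate
$\nabla:E^{d+1}\to\{+,-,0\}$ on the set $E$ of points. More generally,
an \emph{abstract order type} of dimension $d$ is the chirotope of an
acyclic oriented matroid of rank $d{+}1$~\cite{OM}. It need not come
from points in $\R^d$.

\paragraph{Isomorphism.}
An \emph{isomorphism} from $\nabla$ to $\nabla'$ is a bijection
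$\gamma:E\to E'$ with $\nabla'\circ\gamma=\nabla$, where $\gamma$ is
applied to every argument. Goodman and Pollack~\cite{GP} tested
isomorphism in $O(n^{\lfloor 3d/2\rfloor})$ time, for $n=|E|$, by writing
out an encoding of size $O(n^d)$ once for each flag of the convex hull.
Aloupis, Iacono, Langerman, \"Ozkan and Wuhrer~\cite{AILOW} reduced the
time to $O(n^d)$. They also noted that, by a lower bound of Erickson and
Seidel~\cite{ES}, no algorithm restricted to orientation queries can do
better.

Their proof has two parts. In the plane, it labels the points along
spirals through the convex layers and combines three encodings. In
higher dimensions, it recursively canonizes the contraction at each
point, and aligns the results using tries, whose analysis depends on
whether $d\geq5$. Rote~\cite{Rote} points out, for arrangements in
general position, that the planar case can also be handled by
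linear-time isomorphism algorithms for plane graphs~\cite{HW,AHT}.
That route is specific to $d=2$.

\paragraph{Automorphisms and canonical labelings.}
A \emph{labeling} is a bijection $\rho:[n]\to E$, where
$[n]=\{1,\ldots,n\}$. A rule that assigns to each order type a nonempty
set $\Psi(\nabla)$ of labelings gives \emph{canonical labelings} if
\begin{description}
\item[(C1)] $\Psi(\nabla')=\{\gamma\circ\rho:\rho\in\Psi(\nabla)\}$ for
every isomorphism $\gamma$ from $\nabla$ to $\nabla'$, and
\item[(C2)] $\nabla\circ\rho$ is the same for all $\rho\in\Psi(\nabla)$.
\end{description}
Fix $\rho_0\in\Psi(\nabla)$. These conditions imply that the
automorphisms of $\nabla$ are exactly the maps $\rho\circ\rho_0^{-1}$
with $\rho\in\Psi(\nabla)$. Hence $\Psi(\nabla)$ is maximal: it contains
every $\rho$ with $\nabla\circ\rho=\nabla\circ\rho_0$.

\paragraph{Our results.}
We reprove the main theorem of~\cite{AILOW} in full: canonical labelings,
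the automorphism group and a canonical representation can be computed in
$O(n^d)$ time, for every fixed $d\geq2$ and without general position.
The proof needs no convex layers, no recursion on the dimension and no
separate planar case.

The idea is to divide the dual arrangement among the $h$ flags of the
convex hull, by sending each of its $N$ flags to a nearest hull flag.
Each hull flag then describes its own share, in coordinates centered at
itself. These descriptions have total length $O(N)$ and are written only
once. After each is replaced by a single letter, what remains has size
$O(h)$, and we can afford to try all $h$ starting points, because
$h^2=O(n^d)$.

Several ingredients are borrowed. Starting from hull flags is due to
Goodman and Pollack. Replacing strings by their ranks comes from tree
isomorphism~\cite{AHU} and is also central to~\cite{AILOW}. Traversing a
graph from every start and keeping the least code goes back to
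Weinberg~\cite{Weinberg}; see~\cite{BMP} for tuples of permutations.
Kaibel and Schwartz~\cite{KS} similarly try all starting flags to
compare polytopes. Applied to the whole arrangement, that method would
take $O(N^2)$ time. Our contribution is the reduction to $O(N+h^2)$ in
Section~\ref{sec:graphs}, and its use for order types in
Section~\ref{sec:Rd}.

As in~\cite{AILOW}, we rely on the classical construction of arrangements
and on an upper bound for $h$. The latter is well known for polytopes.
Since we know of no written proof for degenerate abstract order types, we
supply one in the appendix.

\section{Preliminaries}\label{sec:prelim}

Throughout, $d\geq2$ is a constant. We work on a RAM with words of
$O(\log n)$ bits, and a query to $\nabla$ takes constant time. As
in~\cite{AILOW}, the order type has no duplicate (parallel) elements.
Being acyclic, it has no loops.

\paragraph{Oriented matroids.}
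Let $\L\subseteq\{+,-,0\}^E$ be the set of covectors of $\nabla$. Write
$X\leq Y$ if $Y$ agrees with $X$ wherever $X$ is nonzero, and let $z(X)$
be the zero set of $X$. For points in $\R^d$, a covector records on which
side of some oriented hyperplane each point lies. We use the following
textbook facts~\cite[Sections 3.5 and 4.1--4.3]{OM}.
\begin{description}
\item[(F1)] The nonzero covectors are the faces of a regular cell
decomposition of the $d$-sphere, the \emph{dual arrangement}. The zero
sets of its $i$-faces are the flats of rank $d-i$. With a top element
added, $\L$ is a graded lattice, and it is \emph{Eulerian}: every interval
with more than one element has equally many elements of even and of odd
rank. In particular, an interval of length two has exactly two middle
elements.
\end{description}
We call the $d$-faces \emph{cells} and the $(d{-}1)$-faces \emph{walls}.
The zero set of a wall is a single element, and every element occurs in
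this way. Two cells are \emph{adjacent} if they share a wall. Acyclicity
means that $P=(+,\ldots,+)$ is a cell. It is dual to the convex hull.
\begin{description}
\item[(F2)] The distance between two cells in the adjacency graph is the
number of signs in which they differ.
\item[(F3)] The sign vectors of the cells determine $\L$, and $\L$
determines $\nabla$ up to a global sign.
\end{description}

\paragraph{Algorithms.}
We also use the incremental construction of arrangements by Edelsbrunner,
O'Rourke and Seidel~\cite{EOS}. Its analysis rests on the zone theorem,
whose proof by Edelsbrunner, Seidel and Sharir~\cite{ESS} covers
pseudohyperplanes.
\begin{description}
\item[(F4)] The incidence graph (Hasse diagram) of the dual arrangement can
be built in $O(n^d)$ time, with each wall storing its element and which of
its two cells lies on the positive side.
\end{description}
Orientation queries suffice for this construction, as is also observed
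in~\cite{AILOW}. It consults the input only to decide whether a new
element cuts an edge, which depends on the signs of that element at the
endpoints. A vertex is a covector $\pm\nabla(a_1,\ldots,a_d,\cdot)$, so
each such sign is one query. Crossing a wall changes the number of minus
signs by a known $\pm1$. One traversal of the cells therefore finds $P$,
where this number is least.

\paragraph{Flags.}
A \emph{flag} is a chain $x=(X_0<\cdots<X_d)$ in which $X_i$ is an
$i$-face. We call $X_d$ the cell of $x$, and write $e(x)$ for the element
of the wall $X_{d-1}$. By (F1), for each $i\in\{0,\ldots,d\}$ exactly one
flag $\sigma_ix$ differs from $x$ in position $i$ alone. The \emph{flag
graph} $\Gamma$ joins $x$ to $\sigma_ix$ by an edge of color $i$. This is
the cell-tuple structure of Brisson~\cite{Brisson}.

The flags of one cell are the maximal simplices of the barycentric
subdivision of its boundary, which is a $(d{-}1)$-sphere. They are
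therefore connected by the colors $0,\ldots,d-1$. Edges of color $d$ pass
between adjacent cells, so $\Gamma$ is connected by (F2). Let $H$ be the
set of \emph{hull flags}, those whose cell is $P$. Put $N=|\Gamma|$ and
$h=|H|$.

\begin{lemma}\label{lem:size}
We have $N=O(n^d)$ and $h=O(n^{\lfloor d/2\rfloor})$. The graph $\Gamma$,
the set $H$ and the map $e(\cdot)$ can be computed in $O(n^d)$ time.
\end{lemma}

\begin{proof}
There are at most $n^d$ chains of flats
$\emptyset=z(X_d)\subset\cdots\subset z(X_0)$, since each flat is spanned
by its predecessor and one more element. Fix such a chain and put
$X_{-1}=\orig$. Given $X_{i-1}$, there are at most two choices for $X_i$:
outside $z(X_{i-1})$ it agrees with $X_{i-1}$, and on $z(X_{i-1})$ it is a
cocircuit of the restriction with prescribed zero set. Thus
$N\leq2^{d+1}n^d$. The bound on $h$ is proved in the appendix.

List the flags by following all upward paths in the incidence graph of
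(F4). To compute $\sigma_i$, radix sort the flags with position $i$
ignored, and pair up equal entries.
\end{proof}

An \emph{isomorphism} from $(\Gamma,H)$ to $(\Gamma',H')$ is a bijection
$g$ of the vertices that commutes with every $\sigma_i$ and maps $H$ onto
$H'$. The next lemma is a form of the known fact that the adjacency graph
of the cells determines an oriented matroid up to
reorientation~\cite{BEZ}.

\begin{lemma}\label{lem:dict}
Every isomorphism $g$ from $(\Gamma,H)$ to $(\Gamma',H')$ induces a
bijection $\gamma:E\to E'$ with $\gamma(e(x))=e(gx)$ for all flags $x$,
and $\nabla'\circ\gamma=\pm\nabla$. Every isomorphism of order types is
induced in this way.
\end{lemma}

\begin{proof}
The cells correspond to the components left after deleting the edges of
color $d$, and those edges record adjacency. So $g$ gives an isomorphism
between the adjacency graphs of the cells, taking $P$ to $P'$.

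The cells $T$ of $x$ and $T^*$ of $\sigma_dx$ differ only at $e(x)$. By
(F2), a cell is closer to $T$ than to $T^*$ exactly when it agrees with
$T$ at $e(x)$. Hence $g$ takes the bipartition of the cells by their sign
at $e(x)$ to the bipartition by their sign at $e(gx)$. Distinct elements
give distinct bipartitions, because the two cells at a wall differ in only
one sign. So $\gamma$ is a well-defined bijection. As $P$ goes to $P'$,
positive sides go to positive sides. Thus $\gamma$ carries the sign
vectors of the cells of $\nabla$ onto those of $\nabla'$, and (F3) gives
$\nabla'\circ\gamma=\pm\nabla$.

Conversely, an isomorphism of order types carries $\L$ to $\L'$ and $P$ to
$P'$, and its action on flags is the required $g$.
\end{proof}

\section{Colored graphs}\label{sec:graphs}

This section uses no geometry. We need only that $\Gamma$ is a connected
graph given by involutions $\sigma_0,\ldots,\sigma_d$, and that $H$ is
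closed and connected under $\sigma_0,\ldots,\sigma_{d-1}$.

\paragraph{Addresses.}
For each $r\in H$, run a breadth-first search of $H$ from $r$, trying the
colors $0,\ldots,d-1$ in order. Let $\nu_r:H\to[h]$ number the vertices as
they are discovered. Store all the maps $\nu_r$ and their inverses. This
takes $O(h^2)$ time.

Next, compute the distance from every vertex of $\Gamma$ to $H$. The
\emph{parent} of $x\notin H$ is $\sigma_ix$, for the least $i$ such that
$\sigma_ix$ is closer to $H$ than $x$ is. This partitions $\Gamma$ into
trees $T_s$, one rooted at each $s\in H$. Order the children of each
vertex by the color of their parent edge, and store each tree as an array
in preorder. Let $\rt(x)$ be the root of the tree containing $x$, and
$\pos(x)$ the position of $x$ in its array. This takes $O(N)$ time.

The \emph{address} of a vertex $x$, as seen from $r\in H$, is the pair
\[
\alpha_r(x)=\bigl(\nu_r(\rt(x)),\ \pos(x)\bigr).
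\]
Each map $\alpha_r$ is injective. We do not tabulate these maps, since
$\alpha_r$ and its inverse can be evaluated in constant time from what we
have stored.

\paragraph{Words and codes.}
The \emph{word} $W(s)$ of $s\in H$ lists, for each $x\in T_s$ in preorder,
the addresses
\[
\alpha_s(\sigma_0x),\ \ldots,\ \alpha_s(\sigma_dx).
\]
The words have total length $O(N)$ and consist of integers in $[N]$, so
they can be sorted lexicographically in $O(N)$
time~\cite[Section 3.2]{AHU}. Let $w(s)$ be the rank of $W(s)$ among the
distinct words.

The \emph{code} $C(r)$ of $r\in H$ lists, for each $s\in H$ in the order
$\nu_r$, the integers
\[
w(s),\ \nu_r(\sigma_0s),\ \ldots,\ \nu_r(\sigma_{d-1}s).
\]
Let $R$ be the set of all $r\in H$ whose code is lexicographically least.
There are $h$ codes of length $O(h)$, so $R$ is found in $O(h^2)$ time.

None of these definitions refers to the names of the vertices.
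Consequently every isomorphism $g$ from $(\Gamma,H)$ to $(\Gamma',H')$
satisfies
\begin{equation}\label{eq:inv}
gR=R'\qquad\text{and}\qquad\alpha'_{gr}(gx)=\alpha_r(x)
\quad\text{for all }r\in H,\ x\in\Gamma.
\end{equation}
The main step is to show that the short codes lose no information.

\begin{lemma}\label{lem:code}
If $C(r)=C(r')$, then some automorphism of $(\Gamma,H)$ takes $r$ to $r'$.
\end{lemma}

\begin{proof}
Define $g=\nu_{r'}^{-1}\circ\nu_r$ on $H$, so that $gr=r'$. Equality of the
codes says that $g$ commutes with $\sigma_0,\ldots,\sigma_{d-1}$ and that
$W(gs)=W(s)$ for all $s\in H$. The first property implies that $g$ carries
the search from $s$ to the search from $gs$, that is,
$\nu_{gs}(gt)=\nu_s(t)$ for all $s,t\in H$. The second implies
$|T_{gs}|=|T_s|$. Extend $g$ to a permutation of $\Gamma$ by matching $T_s$
with $T_{gs}$ in preorder. Then
\begin{equation}\label{eq:addr}
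\alpha_{gs}(gy)=\alpha_s(y)\qquad\text{for all }s\in H,\ y\in\Gamma.
\end{equation}
Now take any $x\in T_s$ and any color $i$. Comparing corresponding entries
of $W(gs)=W(s)$, and then applying~\eqref{eq:addr} to $y=\sigma_ix$, gives
\[
\alpha_{gs}(\sigma_igx)=\alpha_s(\sigma_ix)=\alpha_{gs}(g\sigma_ix).
\]
Since $\alpha_{gs}$ is injective, $\sigma_igx=g\sigma_ix$.
\end{proof}

Thus in $O(N+h^2)$ time we have singled out one orbit $R$ of the
automorphism group of $(\Gamma,H)$, in a way that isomorphisms respect.

\section{$\R^d$}\label{sec:Rd}

\begin{theorem}[Aloupis et al.~\cite{AILOW}]\label{thm:main}
Fix $d\geq2$. Given query access to an abstract order type $\nabla$ of
dimension $d$ on $n$ elements, one can list a maximal set $\Psi(\nabla)$
of canonical labelings, and all automorphisms of $\nabla$, in $O(n^d)$
time.
\end{theorem}

\begin{corollary}[Aloupis et al.~\cite{AILOW}]\label{cor:rep}
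In the same time one can compute a string of length $O(n^d)$ that depends
only on the isomorphism class of $\nabla$ and determines $\nabla\circ\rho$
for $\rho\in\Psi(\nabla)$. In particular, isomorphism of order types can
be decided in $O(n^d)$ time.
\end{corollary}

For $r\in R$, scan the flags $x$ in lexicographic order of $\alpha_r(x)$,
and let $\rho_r$ be the labeling that lists the elements $e(x)$ in order
of first appearance. The algorithm performs only one such scan. It
obtains the other labelings by table lookup, and finally discards mirror
images.

\medskip
\begin{algorithmic}[1]
\State Build $\Gamma$ and $H$. \Comment{$O(n^d)$}
\State Compute the addresses and the set $R$. \Comment{$O(N+h^2)$}
\State Scan from one $r_0\in R$; let $a_j$ be the address where
  $\rho_{r_0}(j)$ first appears. \Comment{$O(N)$}
\State For all $r\in R$ and $j\in[n]$, set
  $\rho_r(j)=e(\alpha_r^{-1}(a_j))$. \Comment{$O(hn)$}
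\State Find the lexicographically first $B\in[n]^{d+1}$ with
  $(\nabla\circ\rho_{r_0})(B)\neq0$. \Comment{$O(n^d)$}
\State Return the set $\Psi(\nabla)$ of those $\rho_r$ that maximize
  $(\nabla\circ\rho_r)(B)$. \Comment{$O(hn)$}
\end{algorithmic}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $g$ be an isomorphism from $(\Gamma,H)$ to $(\Gamma',H')$, inducing
$\gamma$ as in Lemma~\ref{lem:dict}. By~\eqref{eq:inv}, $g$ carries the
scan from $r$ to the scan from $gr$, address by address. Hence
\begin{equation}\label{eq:lab}
\rho'_{gr}=\gamma\circ\rho_r\qquad\text{for all }r\in R.
\end{equation}

For each $r\in R$, Lemma~\ref{lem:code} provides an automorphism taking
$r_0$ to $r$. So new elements appear at the same addresses
$a_1,\ldots,a_n$ in both scans, and line~4 is correct. Moreover,
\eqref{eq:lab} and Lemma~\ref{lem:dict} give
$\nabla\circ\rho_r=\pm\nabla\circ\rho_{r_0}$. Thus $B$ does not depend on
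$r_0$. The predicates $\nabla\circ\rho_r$ retained in line~6 agree up to
sign and have the same nonzero value at $B$, so they are equal. This
proves (C2).

If $\gamma$ is an isomorphism from $\nabla$ to $\nabla'$, it is induced by
some $g$, by Lemma~\ref{lem:dict}. Then $gR=R'$, and~\eqref{eq:lab} gives
$\nabla'\circ\rho'_{gr}=\nabla\circ\rho_r$. So line~6 retains $\rho'_{gr}$
exactly when it retains $\rho_r$. This proves (C1).

It remains to add up the costs. Every element belongs to a basis, so $B$
begins with $1$, and line~5 makes at most $n^d$ queries. A radix sort
removes any repeated labelings in $O(hn)$ time, and the automorphisms
$\rho\circ\rho_0^{-1}$ are listed within the same bound. The total is
$O(n^d+N+h^2+hn)$, which is $O(n^d)$ by Lemma~\ref{lem:size} and $d\geq2$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:rep}]
Take $r\in R$ with $\rho_r\in\Psi(\nabla)$. For each flag $x$ in order of
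address, write down
$\alpha_r(x),\alpha_r(\sigma_0x),\ldots,\alpha_r(\sigma_dx)$ and the label
$\rho_r^{-1}(e(x))$. Append $B$ and the sign $(\nabla\circ\rho_r)(B)$.
By~\eqref{eq:inv}, \eqref{eq:lab} and Lemma~\ref{lem:code}, this string is
the same for every choice of $r$ and for isomorphic inputs.

To decode it, start at the address $(1,1)$, whose cell is $P$. Traverse
the graph, changing the sign at $e(x)$ whenever an edge of color $d$ is
followed from $x$. This recovers the sign vectors of all cells, which
determine $\nabla\circ\rho_r$ up to sign by (F3). The last entry fixes the
sign.
\end{proof}

\appendix
\section{Counting hull flags}

We prove the bound $h=O(n^{\lfloor d/2\rfloor})$ of Lemma~\ref{lem:size}.
For polytopes it is a consequence of the upper bound theorem;
see~\cite{GP,BE}. We follow the classical route, a pulling triangulation
and then the Dehn--Sommerville equations~\cite{Klee}, and check that it
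needs only (F1).

Let $\F=\{z(X):X\in\L,\ X\leq P\}$ be the family of \emph{hull faces}. It
contains $\emptyset$ and $E$. It is closed under intersection, because
composing covectors intersects their zero sets. Ordered by inclusion,
$\F$ is dual to the interval $[\orig,P]$. So it is an Eulerian lattice of
rank $d+1$ with $h$ maximal chains. Write $\cl S$ for the smallest hull
face containing $S\subseteq E$.

\paragraph{The triangulation.}
Order $E$ arbitrarily. Call $T\subseteq E$ a \emph{simplex} if each
$s\in T$ is the least element of $\cl{\{t\in T:t\geq s\}}$. Subsets of
simplices are simplices, and a nonempty simplex $T$ contains the least
element of $\cl T$. This gives the following recursion, for a hull face
$F\neq\emptyset$ with least element $v$.
\begin{description}
\item[($*$)] The simplices $T$ with $\cl T=F$ are the sets $T'\cup\{v\}$,
where $T'$ is a simplex and $G=\cl{T'}$ satisfies $G\neq F$ and
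$\cl{G\cup\{v\}}=F$. Every such $G$ misses $v$.
\end{description}
In particular $|T|\leq\rk\cl T$. Let $\Delta$ be the complex of all
simplices with $\cl T\neq E$, and let $f_i$ count its members with $i$
elements. Then $f_i\leq n^i$, and $f_i=0$ for $i>d$.

\paragraph{From flags to simplices.}
For a hull face $F$ of rank $k$, let $m(F)$ count the maximal chains
$\emptyset=F_0\subset\cdots\subset F_k=F$, and let $t(F)$ count the
$k$-element simplices $T$ with $\cl T=F$. We show by induction that
$m(F)\leq k!\,t(F)$. For $k=0$, both sides are $1$.

For $k>0$, let $v=\min F$, and say that $v$ \emph{enters} a chain at $j$
if $v\in F_j\setminus F_{j-1}$. If $j<k$, replace $F_j$ by the other middle
element of $[F_{j-1},F_{j+1}]$. That face meets $F_j$ in $F_{j-1}$, so $v$
now enters at $j+1$. This operation is injective. Hence $v$ enters at $k$
in at least $m(F)/k$ chains. Summing over the hull faces $G\subset F$ of
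rank $k-1$ that miss $v$, and using~($*$), we get
\[
m(F)\leq k\sum_G m(G)\leq k!\sum_G t(G)=k!\,t(F).
\]
Summing over the hull faces of rank $d$ now gives $h\leq d!\,f_d$.

\paragraph{The Euler relation.}
We claim that for every simplex $S$ and every hull face $F\supseteq S$,
\begin{equation}\label{eq:euler}
\sum_{T\supseteq S,\ \cl T=F}(-1)^{|T|}=(-1)^{\rk F},
\end{equation}
where $T$ ranges over simplices. This is clear for $F=\emptyset$.
Otherwise let $v=\min F$ and $G_0=\cl{S\setminus\{v\}}$. Then
$v\notin G_0$, because $S\setminus\{v\}$ is a simplex whose elements all
exceed $v$. For a hull face $K\supseteq G_0\cup\{v\}$, let $b(K)$ be the
sum of $(-1)^{\rk G}$ over the hull faces $G\supseteq G_0$ with
$\cl{G\cup\{v\}}=K$. By ($*$) and induction on $F$, the left side
of~\eqref{eq:euler} equals $(-1)^{\rk F}-b(F)$.

For each such $K$, the sum of $b(K')$ over all such $K'\subseteq K$ is the
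sum of $(-1)^{\rk G}$ over the interval $[G_0,K]$. This is zero because
$\F$ is Eulerian. By induction on $K$, the function $b$ vanishes (a case
of Weisner's theorem~\cite{Weisner}), and the claim follows.

\paragraph{The count.}
For $S\in\Delta$, sum~\eqref{eq:euler} over all hull faces $F\neq E$
containing $S$. Since $\F$ is Eulerian and $\rk E=d+1$, we obtain
\[
\sum_{T\in\Delta,\ T\supseteq S}(-1)^{|T|}=(-1)^d .
\]
Multiply by $u^{|S|}$ and sum over $S\in\Delta$. The result is
$f(-1-u)=(-1)^df(u)$, where $f(u)=\sum_if_iu^i$. Therefore the polynomial
\[
p(u)=(1-u)^d f\Bigl(\frac{u}{1-u}\Bigr)=\sum_{i=0}^d f_i\,u^i(1-u)^{d-i}
\]
satisfies $u^dp(1/u)=p(u)$. Its coefficient of $u^j$ involves only
$f_0,\ldots,f_j$, and so is $O(n^j)$. By the symmetry, every coefficient is
$O(n^{\lfloor d/2\rfloor})$. Hence
$h\leq d!\,f_d=d!\,p(1)=O(n^{\lfloor d/2\rfloor})$. \qed

\end{document}
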